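\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Jac}{\mathsf{Jac}}
\newcommand{\Jb}{\overline{\mathsf{Jac}}}
\newcommand{\sJ}{\mathfrak{J}}
\newcommand{\sJb}{\overline{\mathfrak{J}}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\sPar}{\mathfrak{Par}}
\newcommand{\sP}{\mathfrak{P}}
\newcommand{\PMod}{\mathsf{PMod}}
\newcommand{\dPMod}{\mathbb{R}\mathsf{PMod}}
\newcommand{\Hilb}{\mathsf{Hilb}}
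\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\RSing}{\mathsf{RSing}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\pr}{\mathrm{pr}}

\title{Fourier--Mukai transforms and normalisation of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma\to C$ be a partial normalisation of projective curves with planar singularities. For integral nodal curves, Franco, Hanson, Horn and Oliveira related the Poincar\'e sheaves and Fourier--Mukai transforms of the two compactified Jacobians through a moduli space of parabolic modules. We prove their formulae for arbitrary planar singularities, and the formula for Poincar\'e sheaves also for reducible curves. The space of parabolic modules that appears is in general a derived scheme. It is an integral variety for the full normalisation of any integral planar curve, and for every partial normalisation of an integral curve with double points. Examples show that in general the derived structure cannot be removed.
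\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Poincar\'e bundle of a smooth projective curve defines an autoequivalence of the derived category of its Jacobian \cite{Muk}. Arinkin \cite{Ari} extended this to integral curves $C$ with planar singularities. He constructed a Cohen--Macaulay \emph{Poincar\'e sheaf} $\cP_C$ on $\Jb_C\times\Jb_C$, where $\Jb_C$ is the compactified Jacobian of degree zero, and proved that the associated transform $\Phi^{\cP_C}$ is an autoequivalence of $D^b(\Jb_C)$. Melo--Rapagnetta--Viviani \cite{MRV1,MRV2} treated reducible curves.

A partial normalisation $\nu:\Sigma\to C$ which lowers the genus by $k$ gives a map $\check\nu:\Jb^{\,-k}_\Sigma\to\Jb_C$, $L\mapsto\nu_*L$. The functor which is Fourier--Mukai dual to $\check\nu_*$ was found by Franco--Hanson--Horn--Oliveira \cite[Theorem A]{FHHO} when $C$ is integral and nodal. It is convolution with a tautological line bundle on the moduli space of parabolic modules of Bhosle and Cook \cite{Bho,Coo}, which is then a $(\PP^1)^k$-bundle over $\Jb_\Sigma$. Their proof uses the explicit list of curvilinear subschemes of a node.

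The two Poincar\'e sheaves exist whenever $C$ and $\Sigma$ have planar singularities. This article determines the relation between them in that whole range.

\subsection{Outline of results}
We work over $\CC$. A \emph{planar curve} is a reduced projective curve, possibly reducible or disconnected, with planar singularities. A \emph{partial normalisation} is a finite morphism of planar curves $\nu:\Sigma\to C$ which is an isomorphism over the smooth locus of $C$. Let $k$ be the length of $\nu_*\cO_\Sigma/\cO_C$ and $\RSing(\nu)\subset C$ its support. The conductor of $\nu$ is the ideal of a Cartier divisor $\Exc(\nu)\subset\Sigma$ of degree $2k$.

A \emph{parabolic module} is a pair $(M,V)$, with $M$ a rank one torsion-free sheaf on $\Sigma$ and $V\subset M|_{\Exc(\nu)}$ an $\cO_C$-submodule of length $k$. Put $Q=M|_{\Exc(\nu)}/V$, and
\[
\dot\nu(M,V)=M,\qquad \rho(M,V)=\ker(\nu_*M\to Q).
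\]
We write $\cV$ and $\cQ$ for the rank $k$ bundles with fibres $V$ and $Q$.

Suppose that $C$ is integral. The projective scheme $\Par_\nu$ of all parabolic modules of degree zero contains $\Jac_C$ as an open subset. We deform $\nu$ versally, take the closure of the relative Jacobian in the relative version of $\Par_\nu$, and let $\dPMod_\nu$ be the derived fibre of this closure at $\nu$. It does not depend on the deformation. Its underlying scheme $\PMod_\nu\subset\Par_\nu$ and the homology of its structure sheaf also have explicit descriptions in terms of $\nu$ alone (Remark \ref{re:intrinsic}). There is a diagram
\[
\begin{tikzcd}
 & \dPMod_\nu \arrow[dl,"\dot\nu"'] \arrow[dr,"\rho"] & \\
\Jb_\Sigma & \Jb^{\,-k}_\Sigma \arrow[l,"\tau"] \arrow[r,"\check\nu"'] & \Jb_C ,
\end{tikzcd}
\]
where $\tau=(\bullet)\otimes\cO_\Sigma(ky_0)$ and $y_0$ lies over a smooth point $x_0\in C$. As in \cite{FHHO}, set
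\[
\Theta=R\rho_*\big(\det\cV\otimes L\dot\nu^*(\bullet)\big),\qquad
\widetilde\Theta=R(\id\times\rho)_*\big(\det\cV\otimes L(\id\times\dot\nu)^*(\bullet)\big).
\]
We omit pullbacks of line bundles along projections from the notation.

\begin{thmA}
Let $\nu:\Sigma\to C$ be any partial normalisation of planar curves.
\begin{itemize}
\item (Theorem \ref{th:integral}). If $C$ is integral, then
\[
(\check\nu\times\id)^*\cP_C\cong\widetilde\Theta\big((\tau\times\id)^*\cP_\Sigma\big).
\]
\item (Theorem \ref{th:FM}). If $C$ is integral, then, naturally in $\cF^\bullet\in D^b(\Jb^{\,-k}_\Sigma)$,
\[
\Phi^{\cP_C}(\check\nu_*\cF^\bullet)\cong\Theta\big(\Phi^{\cP_\Sigma}(\tau_*\cF^\bullet)\big).
\]
\item (Theorem \ref{th:stack}). For every $C$, on the stacks of all rank one torsion-free sheaves and with the stack version of $\dPMod_\nu$,
\[
(\check\nu\times\id)^*\cP_C^\vee\cong R(\id\times\rho)_*\big((\det\cQ)^{-1}\otimes L(\id\times\dot\nu)^*\cP^\vee_\Sigma\big).
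\]
\end{itemize}
\end{thmA}

We make no claim when $\Sigma$ has non-planar singularities, where Arinkin's construction of $\cP_\Sigma$ is not available.

\subsubsection*{Formulae on ordinary schemes}
The derived structure is governed by the singularities that remain above the resolved points. For $p\in\RSing(\nu)$, let $d_p$ be the sum of the $\delta$-invariants of $\Sigma$ at the points of $\nu^{-1}(p)$.

\begin{thmB}
(Section \ref{se:classical}). Let $C$ be integral of arithmetic genus $g$. Then
\[
\dim\PMod_\nu\le g+\sum_{p\in\RSing(\nu)}\max(d_p-1,0).
\]
\begin{enumerate}
\item If all $d_p\le1$, then $\dPMod_\nu=\PMod_\nu$ is a Cohen--Macaulay scheme of pure dimension $g$.
\item If all $d_p=0$, or if all points of $\RSing(\nu)$ are double points, then $\dPMod_\nu=\PMod_\nu$ is the reduced closure of $\Jac_C$ in $\Par_\nu$, and is Cohen--Macaulay.
\item If all $d_p=0$, then $\rho$ is finite, $\dot\nu$ is a locally trivial fibre bundle, and $\PMod_\nu$ is Gorenstein with dualising sheaf $\det\cV\otimes(\det\cQ)^{-1}$.
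\end{enumerate}
\end{thmB}

Thus the formulae of \cite{FHHO} hold in their original form for the full normalisation of every integral planar curve. Part (2) also covers every partial normalisation of an integral $\mathsf{GL}_2$-spectral curve. If the resolved points are nodes, the closure in (2) is the $(\PP^1)^k$-bundle of Bhosle and Cook, and we recover \cite[Theorem A]{FHHO}.

\subsubsection*{Necessity of the derived structure}
The conditions on $d_p$ in Theorem B are sharp, and the literal extension of the nodal formula to all planar curves is false.

\begin{thmC}
(Section \ref{se:sharp}). Let $\Sigma$ be an integral planar curve, and $A\subset\Sigma$ a finite set whose $\delta$-invariants have sum $d\ge1$. There is a partial normalisation $\nu:\Sigma\to C$ with $\RSing(\nu)=\{p\}$ and $\nu^{-1}(p)=A$ such that
\[
\dim(\PMod_\nu\setminus\Jac_C)=g+d-1,
\]
where $g$ is the genus of $C$. Suppose that $\cE\in D^b(\Par_\nu)$ satisfies
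\begin{equation}\label{eq:anykernel}
(\check\nu\times\id)^*\cP_C\cong R(\id\times\rho)_*\big(\pr_2^*\cE\otimes^L(\tau\times\dot\nu)^*\cP_\Sigma\big).
\end{equation}
Then $\cE$ is not supported on the closure of $\Jac_C$. If $d\ge2$, then $\cE$ is not a sheaf.
\end{thmC}

For instance, no sheaf works for $\CC[[t^8,t^9]]\subset\CC[[t^2,t^5]]$ (Example \ref{ex:89}).

\subsection{Method and related work}
As in \cite{FHHO}, we compare the two Poincar\'e sheaves after pullback to Hilbert schemes of points. There, Arinkin's formula expresses the Poincar\'e sheaf at $L$ as the image of $L^{\boxtimes n}$ under the McKay correspondence of Bridgeland--King--Reid and Haiman \cite{BKR,Hai1,Hai2}. We invert the correspondence for $\Sigma$, push forward along $\nu^n$, and apply the correspondence for $C$. The main step, Proposition \ref{pr:Z}, shows that in a versal family the kernel of this composite is the structure sheaf of the closure of the graph of $\Hilb_{n,\Sigma}\dashrightarrow\Hilb_{n,C}$. The nodal theorem is not used.

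The idea of proving that a kernel is a Cohen--Macaulay sheaf by bounding its support in a versal family is taken from \cite[\S7]{Ari}. Cohen--Macaulay kernels obtained by composing with the McKay correspondence also appear in work of Bai \cite{Bai} on elliptic surfaces. Spaces of submodules of the normalisation go back to Rego \cite{Reg}, and are closely related to the presentation schemes of \cite{EGK}. For stable curves, a different description of the Poincar\'e sheaf as a direct image was given by Bae--Molcho--Pixton \cite{BMP}.

\subsection{Structure of the paper}
Section \ref{se:prelim} collects the results we quote and puts Arinkin's construction in the form we need. Section \ref{se:par} studies deformations of $\nu$ and defines the spaces of parabolic modules. Section \ref{se:comparison} contains the comparison on Hilbert schemes. Section \ref{se:main} deduces Theorems A, B and C.

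\section{Poincar\'e sheaves of planar curves}\label{se:prelim}

In this section $C\to B$ is a flat projective family of planar curves over a smooth connected affine scheme, which may be a point. Products and Hilbert schemes are taken relative to $B$.

\subsection{Hilbert schemes and compactified Jacobians}
Let $\Hilb^\circ_{n,C}\subset\Hilb_{n,C}$ be the open set of reduced subschemes contained in the smooth locus of a fibre. We use three standard facts.

\begin{enumerate}
\item[(F1)] $\Hilb_{n,C}\to B$ is a flat local complete intersection morphism of relative dimension $n$, and $\Hilb^\circ_{n,C}$ is dense in every fibre \cite{AIK}, \cite[\S2]{MRV0}. In particular, $\Hilb_{n,C}$ is reduced and Cohen--Macaulay.
\item[(F2)] The subschemes of length $m\ge1$ supported at a given point of a smooth surface form a variety of dimension $m-1$ \cite{Bri}. Those contained in a planar curve and supported at a point $q$ form a set of dimension at most $\delta_q$, since their ideals lie in an affine Springer fibre of that dimension \cite{KL,Bez}, \cite[\S3.7]{Ngo}.
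\item[(F3)] The stack $\mathfrak M$ of planar curves is smooth, and the curves with total $\delta$-invariant $i$ form a locally closed subset of codimension at least $i$ \cite{DH}, \cite[\S3]{MRV1}.
\end{enumerate}

Let $\sJb_C$ be the stack of torsion-free sheaves on the fibres of $C$ that have rank one at every generic point, and $\sJ_C\subset\sJb_C$ the open substack of line bundles. A line bundle $N$ on $C$ gives an Abel map
\[
a_N:\coprod_n\Hilb_{n,C}\longrightarrow\sJb_C,\qquad D\longmapsto\cI_D\otimes N .
\]
Let $\mathfrak U_N\subset\sJb_C$ be the open substack where $\mathrm{Ext}^1(F,N)=0$. Over $\mathfrak U_N$, the source of $a_N$ is the open set of injective maps in the vector bundle with fibres $\mathrm{Hom}(F,N)$, so $a_N$ is smooth there \cite{AK}. A quasi-compact open substack lies in $\mathfrak U_N$, and in the image of $a_N$, once $N$ is a high enough power of an ample bundle. By (F1), $\sJb_C\to B$ is therefore a flat local complete intersection morphism, with $\sJ_C$ dense in every fibre.

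\subsection{The McKay correspondence}
Let $X\subset\Hilb_{n,\Af^2}\times(\Af^2)^n$ be the isospectral Hilbert scheme, that is, the reduced closure of the set of reduced subschemes together with an ordering of their points. Let $\psi$ and $\sigma$ be its two projections.

\begin{theorem}[\cite{Hai1,Hai2,BKR}]\label{th:haiman}
The map $\psi$ is finite and flat, and each fibre of $\cB=\psi_*\cO_X$ is the regular representation of $\Sn$. The functor $R\sigma_*\psi^*:D^b(\Hilb_{n,\Af^2})\to D^b_{\Sn}((\Af^2)^n)$ is an equivalence.
\end{theorem}

Let $T$ be a scheme of finite type and $S\subset\Af^2_T$ an open subset. Base change and restriction give $X_S\subset\Hilb_{n,S}\times_T S^n$ and a bundle $\cB_S$, with powers taken over $T$. For an equivariant coherent sheaf $\cE$ on $S^n$ put
\[
\Psi_S(\cE)=(\psi_*L\sigma^*\cE)^{\Sn}.
\]
This is the form of the correspondence used by Krug \cite{Kru}. Its right adjoint is $R\sigma_*\psi^!$, where $\psi^!\cG$ is the $\cB_S$-module $\cB_S^\vee\otimes\cG$.

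\begin{lemma}\label{le:unit}
The unit $\cE\to R\sigma_*\psi^!\Psi_S(\cE)$ is an isomorphism.
\end{lemma}

\begin{proof}
First let $T$ be a point and $S=\Af^2$. Then $R\sigma_*\psi^!$ is conjugate to $R\sigma_*\psi^*$ under Grothendieck duality, so it is an equivalence and the unit is invertible. By filtered colimits the same holds for quasi-coherent $\cE$. Pushing forward along $T\to\operatorname{Spec}\CC$ gives the case where $T$ is affine and $S=\Af^2_T$. In general, extend $\cE$ to $(\Af^2_T)^n$ and use that both functors are local over $T\times\mathrm{Sym}^n\Af^2$.
\end{proof}

A \emph{plane chart} is an open set $C'\subset C$ with a closed embedding into an open set $S\subset\Af^2_B$. Any finite subset of a fibre lies in a plane chart. Indeed, a general linear projection to $\PP^2_B$ is finite near that fibre, and its scheme-theoretic fibre through each of the given points is that reduced point. It is thus a closed embedding over a neighbourhood of their images.

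Let $X_C\subset\Hilb_{n,C}\times C^n$ be the reduced closure of the set of points of $\Hilb^\circ_{n,C}$ with an ordering. In a plane chart, the restriction of $X_S$ to $\Hilb_{n,C'}$ is flat and generically \'etale over a reduced scheme, so it equals $X_{C'}$. Hence $\psi:X_C\to\Hilb_{n,C}$ is finite and flat, and its formation commutes with passing to a fibre over $B$. We put $\cB_C=\psi_*\cO_{X_C}$, and write $X_D$ for the fibre over $D$. It is a closed subscheme of $D^n$, because this inclusion holds on a dense open subset of the reduced scheme $X_C$.

\subsection{Arinkin's construction}
For a $B$-scheme $T$ of finite type and $L\in\sJb_C(T)$, define
\[
\cG_C(L)=(\psi_*\sigma^*L^{\boxtimes n})^{\sgn}\quad\text{on }T\times\Hilb_{n,C},
\]
using the projections of $X_C$. Its formation commutes with base change in $T$. Let $L^{[n]}$ be the direct image of the restriction of $L$ to the universal subscheme. The inclusions $X_D\subset D^n$ give a surjection
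\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^nL^{[n]}\longrightarrow\cG_C(L),
\end{equation}
which is an isomorphism of line bundles over $\Hilb^\circ_{n,C}$.

\begin{proposition}[Arinkin]\label{pr:arinkin}
The sheaf $\cG_C(L)$ is flat over $T$ with maximal Cohen--Macaulay fibres. In a plane chart, $\Psi_S(L^{\boxtimes n}\otimes\sgn)$ is the direct image of $\cG_C(L)$ under $\Hilb_{n,C'}\subset\Hilb_{n,S}$.
\end{proposition}

\begin{proof}
When $T$ is a point this is \cite[Proposition 4.1]{Ari}, which is stated for any reduced curve in a smooth surface. In general, the derived restrictions of $\Psi_S(L^{\boxtimes n}\otimes\sgn)$ to the fibres over $T$ are therefore sheaves, so it is a $T$-flat sheaf. Its associated points are associated points of its fibres, and so they lie over $\Hilb^\circ_{n,C'}$. Near that locus $\psi$ is \'etale, and the sheaf is a line bundle on $T\times\Hilb^\circ_{n,C'}$. It is consequently annihilated by the ideal of $T\times\Hilb_{n,C'}$, and equals its restriction $\cG_C(L)$ to that subscheme.
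\end{proof}

Write $\lambda$ for the determinant of cohomology. Let $j$ be the inclusion of the open substack of $\sJb_C\times\sJb_C$ where one of the two sheaves $L,F$ is invertible. Its complement has codimension at least two. Put
\begin{equation}\label{eq:defP}
\cN_C=j_*\,\lambda(L\otimes F)^{-1},\qquad
\cP_C^\vee=\cN_C\otimes\lambda(L)\otimes\lambda(F)\otimes\lambda(\cO_C)^{-1}.
\end{equation}
The following is the descent argument of \cite[\S4]{Ari} and \cite[\S4]{MRV2}, carried out on the stack.

\begin{lemma}\label{le:N}
Over $\mathfrak U_N$ there is an isomorphism
\[
(\id\times a_N)^*\cN_C\cong\cG_C(L\otimes N)\otimes\lambda(L\otimes N)^{-1}.
\]
Over $\Hilb^\circ_{n,C}$ it is induced by \eqref{eq:wedge} and by the sequence
\begin{equation}\label{eq:ses}
0\to L\otimes N\otimes\cI_D\to L\otimes N\to(L\otimes N)|_D\to0 .
\end{equation}
The sheaf $\cN_C$ is flat over both factors with maximal Cohen--Macaulay fibres, and its formation commutes with passing to a fibre over $B$.
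\end{lemma}

\begin{proof}
Where $L$ or $\cI_D$ is invertible, \eqref{eq:ses} is an exact sequence of flat families. The source of \eqref{eq:wedge} is then a line bundle on a reduced stack, so this generically injective surjection is an isomorphism. This proves the formula away from codimension two. The right-hand side is maximal Cohen--Macaulay, hence is the direct image of its restriction to that open set. The same holds for the left-hand side by flat base change. Proposition \ref{pr:arinkin} now gives the assertions about the first factor and about fibres over $B$. Those about the second factor follow by symmetry.
\end{proof}

For a single integral curve, the universal sheaf normalised at $x_0$ gives a smooth map $\Jb^{\,d}_C\to\sJb_C$. In degree zero the pullback of \eqref{eq:defP} is the dual of Arinkin's sheaf $\cP_C$, since the two are maximal Cohen--Macaulay and agree away from codimension two. We set $\Phi^{\cP_C}=R\pr_{2*}(\pr_1^*(\bullet)\otimes\cP_C)$.

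\begin{theorem}[{\cite[Theorem C, \S6, Proposition 7.1]{Ari}}]\label{th:arinkin}
Let $C$ be an integral planar curve of genus $g$. The pullback of $\cP^\vee_C$ under $(L,F)\mapsto(L,F^\vee)$ is $\cP_C$. The convolution of the symmetric kernels $\cP_C$ and $\cP_C^\vee$ is $\cO_\Delta[-g]$, so $\Phi^{\cP_C}$ is an equivalence.
\end{theorem}

\section{Deformations and parabolic modules}\label{se:par}

\subsection{Deformations of a partial normalisation}
Let $\mathfrak N$ be the stack of partial normalisations of planar curves. It is open in the stack of morphisms between the two universal curves over $\mathfrak M\times\mathfrak M$, so it is algebraic and locally of finite type. For smooth $\Sigma$, the next lemma belongs to the classical theory of deformations of a parametrisation; see \cite[Chapter II]{GLS}.

\begin{lemma}\label{le:smooth}
The morphism $\mathfrak N\to\mathfrak M$, $(\Sigma\to C)\mapsto\Sigma$, is smooth.
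\end{lemma}

\begin{proof}
Let $A'\to A$ be a small extension of local Artin $\CC$-algebras, $\Sigma_A\to C_A$ a deformation of $\nu:\Sigma\to C$, and $\Sigma_{A'}$ a lift of $\Sigma_A$. We must lift $C_A$ and the morphism.

For $p\in\RSing(\nu)$, let $O_p$ be the completed semilocal ring of $\Sigma_{A'}$ along $\nu^{-1}(p)$. Choose a surjection $A[[x,y]]\to\widehat\cO_{C_A,p}$ and lift the images of $x,y$ to $O_p$. Then $O_p$ is a finite $A'[[x,y]]$-module, flat over $A'$. Its closed fibre has depth one over $\CC[[x,y]]$ and rank one along each branch of $C$. It is therefore resolved by a square matrix whose determinant is an equation of $C$. By flatness this resolution lifts to one of $O_p$. The determinant $f$ of the lifted matrix annihilates $O_p$, and we obtain a map of flat $A'$-algebras
\[
R_p=A'[[x,y]]/(f)\longrightarrow O_p
\]
whose closed fibre is the inclusion of $\widehat\cO_{C,p}$. Hence it is injective, with cokernel finite and free over $A'$. It stays injective over $A$, so $R_p\otimes_{A'}A$ is the image of $A[[x,y]]$, namely $\widehat\cO_{C_A,p}$.

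On the topological space of $C$, let $\cO'$ be the kernel of the surjection $\nu_*\cO_{\Sigma_{A'}}\to\bigoplus_pO_p/R_p$. It is a sheaf of flat $A'$-algebras with $\cO'\otimes_{A'}A=\cO_{C_A}$. As a square-zero extension of $\cO_{C_A}$ by a coherent sheaf, it is the structure sheaf of a scheme $C_{A'}$. The inclusion $\cO'\subset\nu_*\cO_{\Sigma_{A'}}$ gives the required morphism.
\end{proof}

From now until Theorem \ref{th:stack}, $\nu:\Sigma\to C$ denotes a \emph{versal family}, given by a smooth morphism $B\to\mathfrak N$ with $B$ affine and connected. The partial normalisation we wish to study is the fibre $\nu_b$ over a point $b\in B$, and we freely replace $B$ by an \'etale neighbourhood of $b$. In particular, we take the curves to be projective over $B$ and ignore twists by line bundles on $B$. By Lemma \ref{le:smooth} and (F3), $B$ is smooth and
\begin{equation}\label{eq:severi}
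\dim\{t\in B:\delta(\Sigma_t)=i\}\le\dim B-i .
\end{equation}

\subsection{Moduli of parabolic modules}
The conductor $\cc=\cHom(\nu_*\cO_\Sigma,\cO_C)$ is an ideal of both $\cO_C$ and $\cO_\Sigma$. By duality it is isomorphic to $\omega_{\Sigma/B}\otimes\nu^*\omega_{C/B}^{-1}$ as an $\cO_\Sigma$-module, so it defines a relative Cartier divisor $\Exc(\nu)$ of degree $2k$.

\begin{definition}
Let $\sPar$ be the stack whose $T$-points consist of a sheaf $M\in\sJb_\Sigma(T)$ and an $\cO_{C_T}$-submodule $V\subset\nu_*(M|_{\Exc(\nu)})$ whose quotient $Q$ is locally free of rank $k$ over $T$.
\end{definition}

Thus $\sPar$ is closed in a Grassmann bundle over $\sJb_\Sigma$. Writing $F=\rho(M,V)$, we may regard its points as chains
\begin{equation}\label{eq:chain}
\nu_*(\cc M)\subset F\subset\nu_*M
\end{equation}
with successive quotients $V$ and $Q$.

\begin{lemma}\label{le:par}
The morphism $\rho:\sPar\to\sJb_C$ is representable and proper, and is an isomorphism over $\sJ_C$, where $M=\nu^*F$. There is an involution $\iota$ of $\sPar$ which sends $(M,F)$ to $(M^\vee,F^\vee)$ and satisfies $\iota^*\cQ\cong\cV^\vee$.
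\end{lemma}

\begin{proof}
Given $F$, the subsheaf $G=\nu_*(\cc M)$ is a point of the Quot scheme of length $k$ quotients of $F$. It contains $\cc F$ and is stable under $\nu_*\cO_\Sigma$. Conversely, any $G$ with these two properties comes from the unique chain with $M=\cc^{-1}G$. The first property is a closed condition. For the second, choose locally on $B$ a relative Cartier divisor $H\subset C$ with $\cO_C(-H)\subset\cc$. Stability means that the map $\nu_*\cO_\Sigma\otimes G\to G(H)|_H$ vanishes. This is closed, since the target is finite and flat over the base. Hence $\rho$ is representable and proper. If $F$ is invertible, then $F/\cc F$ is flat of length $k$, which forces $G=\cc F$ and $M=\nu^*F$.

On Gorenstein curves, dualising preserves flat families of torsion-free sheaves and is an involution. Moreover $(\nu_*M)^\vee=\nu_*(\cc M^\vee)$. The dual of \eqref{eq:chain} is thus a chain $\nu_*(\cc M^\vee)\subset F^\vee\subset\nu_*(M^\vee)$. Its second quotient is $\cE xt^1(V,\cO_C)$, whose direct image to the base is dual to that of $V\otimes\omega_{C/B}$. After shrinking $B$, the bundle $\omega_{C/B}$ is trivial near $\nu(\Exc(\nu))$.
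\end{proof}

\begin{definition}\label{de:PMod}
Let $\sP_B\subset\sPar$ be the reduced closure of the open substack $\sJ_C$. Let $\mathbb R\sP_{\nu_b}$ be its derived fibre over $b$. Its structure sheaf is the Koszul complex of $\cO_{\sP_B}$ on a regular system of parameters of $B$ at $b$.
\end{definition}

Reduced closures commute with smooth base change. So $\sP_B$ is pulled back from a stack over $\mathfrak N$, and $\mathbb R\sP_{\nu_b}$ depends only on $\nu_b$. Since $\sJb_\Sigma$ and $\sJb_C$ are flat over $B$, the derived fibre maps to $\sJb_{\Sigma_b}$ and $\sJb_{C_b}$. The involution $\iota$ preserves $\sJ_C$, so it acts on $\sP_B$ and on the derived fibre. By density, at every point of $\sP_B$ the zero-cycle of $Q$ equals that of $\nu_*\cO_\Sigma/\cO_C$.

If $C_b$ is integral, we may assume that all fibres are integral and that $x_0$ extends to a section of the smooth locus. Take $M$ of degree zero and trivialise it along $y_0$, which is the same as trivialising $F$ along $x_0$. This turns $\sP_B$ into a projective $B$-scheme $\PMod_B$. Its derived and ordinary fibres are the spaces $\dPMod_{\nu_b}$ and $\PMod_{\nu_b}$ of the introduction.

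\section{Comparison results for isospectral Hilbert schemes}\label{se:comparison}

\subsection{A resolution of the graph}
Define a closed subscheme
\begin{equation}\label{eq:Z}
Z=\{(E,D):\ \nu^n|_{X_E}\text{ factors through }X_D\}\subset\Hilb_{n,\Sigma}\times\Hilb_{n,C},
\end{equation}
with projections $q$ to $\Hilb_{n,\Sigma}$ and $r$ to $\Hilb_{n,C}$. The condition is closed because $X_\Sigma$ is finite and flat over $\Hilb_{n,\Sigma}$. It implies the equality of cycles $\nu_*[E]=[D]$.

To work locally on $\Hilb_{n,C}$, choose a plane chart $C'\subset S$ small enough that $\Sigma'=\nu^{-1}(C')$ is also a plane chart. Any finite subset of a fibre lies in such a $C'$. By (F1), the scheme
\[
W=\Hilb_{n,\Sigma'}\times\Hilb_{n,S}
\]
is Cohen--Macaulay of pure dimension $\dim B+3n$. The ring $R=\CC[x_1,y_1,\dots,x_n,y_n]$ acts on $\cB_S$. It also acts, through $\nu^n$, on $\cB_\Sigma$ and on $\cB_\Sigma^\vee$. Let $\widetilde\cK$ be the equivariant Koszul complex, in degrees $[-2n,0]$, of the commuting endomorphisms
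\[
x_i\otimes1-1\otimes x_i,\qquad y_i\otimes1-1\otimes y_i\qquad(1\le i\le n)
\]
of the bundle $\cB_\Sigma^\vee\boxtimes\cB_S$ on $W$. Its invariant part $\cK=\widetilde\cK^{\Sn}$ is a complex of vector bundles.

\begin{proposition}\label{pr:Z}
The scheme $Z$ is reduced and Cohen--Macaulay of pure dimension $\dim B+n$. The map $r$ is an isomorphism over $\Hilb^\circ_{n,C}$, whose preimage is dense in $Z$. In each chart, $\cK$ is a resolution of $\cO_Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: acyclicity.} The complex $\widetilde\cK$ is exact outside the closed set $\Gamma\subset W$ where $\nu_*[E]=[D]$. Let $t\in B$ and $i=\delta(\Sigma_t)$. Each fibre of $\Gamma_t\to\Hilb_{n,S_t}$ is a finite union of products of punctual Hilbert schemes of $\Sigma_t$ at distinct points. By (F2) it has dimension at most $i$. The image of $\Gamma_t$ consists of subschemes with support in $C_t$. Those with $s$ points in their support form a set of dimension at most $s+(n-s)=n$, again by (F2). Thus $\dim\Gamma_t\le n+i$, and \eqref{eq:severi} gives $\dim\Gamma\le\dim B+n$.

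So $\cK$ is a complex of vector bundles of length $2n$ on a Cohen--Macaulay scheme, exact outside a set of codimension at least $2n$. By the acyclicity lemma of Peskine--Szpiro \cite{PS}, it resolves $\mathcal H^0(\cK)$. By the Auslander--Buchsbaum formula, this sheaf is Cohen--Macaulay with support of pure codimension $2n$.

\emph{Step 2: the sheaf $\mathcal H^0(\cK)$.} Write $\cB_S=(\cO_W\otimes R)/\mathcal J$. Then
\[
\mathcal H^0(\cK)=(\cB^\vee_\Sigma/\mathcal J\cB^\vee_\Sigma)^{\Sn}.
\]
Evaluation at $1$ is an invariant map $\cB_\Sigma^\vee\to\cO_W$. It is an isomorphism on invariants, because the fibres of $\cB_\Sigma$ are regular representations. It sends $\mathcal J\cB_\Sigma^\vee$, and by averaging also $(\mathcal J\cB_\Sigma^\vee)^{\Sn}$, onto the ideal generated by the functions $\phi(f\cdot1)$ with $\phi\in\cB_\Sigma^\vee$ and $f\in\mathcal J$. This ideal defines the zero scheme $Z'$ of the map $\mathcal J\to\cB_\Sigma$. Hence $\mathcal H^0(\cK)=\cO_{Z'}$, where $Z'\subset W$ is given by the condition in \eqref{eq:Z}, but with $D$ an arbitrary subscheme of $S$.

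\emph{Step 3: every closed point $(E,D)$ of $Z'$ satisfies $D\subset C$.} The fibre at $D$ of the sheaf $\Psi_S((\nu_*\cO_\Sigma)^{\boxtimes n}\otimes\sgn)$ is the sign part of the coordinate ring of $X_D\times_{S^n}(\Sigma')^n$. This scheme contains $X_E$, whose coordinate ring contains the sign representation. So the fibre is non-zero. Proposition \ref{pr:arinkin}, applied to the sheaf $\nu_*\cO_\Sigma$ on $C$, gives $D\subset C$.

\emph{Step 4: reducedness.} By Step 3 and (F1), the points of $Z'_t$ with $D\notin\Hilb^\circ_{n,C}$ form a set of dimension at most $n-1+i$. By \eqref{eq:severi}, all such points form a set of dimension at most $\dim B+n-1$. By Step 1 this set contains no component of $Z'$.

Near a point with $D\in\Hilb^\circ_{n,C}$, the two universal subschemes are \'etale locally disjoint unions of sections $e_1,\dots,e_n$ and $d_1,\dots,d_n$. With a suitable numbering, the equations of $Z'$ are $\nu(e_l)=d_l$. So this dense open part of $Z'$ maps isomorphically to $\Hilb^\circ_{n,C'}$. Being Cohen--Macaulay and generically reduced, $Z'$ is reduced. By Step 3 it is then a subscheme of $\Hilb_{n,\Sigma'}\times\Hilb_{n,C'}$, and so it coincides with $Z$ over the chart.
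\end{proof}

\subsection{Comparison of Arinkin's sheaves}

\begin{proposition}\label{pr:G}
Let $T$ be flat and of finite type over $B$, and $L\in\sJb_\Sigma(T)$. There is an isomorphism
\[
\cG_C(\nu_*L)\cong R(\id\times r)_*\,L(\id\times q)^*\cG_\Sigma(L)
\]
which over $\Hilb^\circ_{n,C}$ is the identification $\det H^0(\nu_*L|_D)=\det H^0(L|_E)$.
\end{proposition}

\begin{proof}
The sheaf $\cG_C(\nu_*L)$ has no sections supported off $\Hilb^\circ_{n,C}$. So such an isomorphism is unique, and it suffices to construct it in a chart. We suppress the base change to $T$.

Apply Lemma \ref{le:unit} and Proposition \ref{pr:arinkin} to the plane chart of $\Sigma'$. The sheaf $\psi^!\cG_\Sigma(L)=\cB_\Sigma^\vee\otimes\cG_\Sigma(L)$ lives on $X_{\Sigma'}$, which maps to $(\Sigma')^n$. Hence the unit is an isomorphism
\begin{equation}\label{eq:inversion}
L^{\boxtimes n}\otimes\sgn\cong R\sigma_*\big(\cB_\Sigma^\vee\otimes\cG_\Sigma(L)\big)
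\end{equation}
of equivariant sheaves on $(\Sigma')^n$. We push it forward to $S^n$ along $\nu^n$ and apply $\Psi_S$. As $\nu^n_*L^{\boxtimes n}=(\nu_*L)^{\boxtimes n}$, the left-hand side becomes $\cG_C(\nu_*L)$ by Proposition \ref{pr:arinkin}.

For the right-hand side, note that the graph of $X_S\to S^n$ is cut out in $S^n\times X_S$ by the regular sequence of the $2n$ coordinate differences. Compute the derived pullback to $X_S$ with the Koszul complex of this sequence. Flat base change and the projection formula then give
\[
\cG_C(\nu_*L)\cong R\pr_{2*}\big(\widetilde\cK\otimes\pr_1^*\cG_\Sigma(L)\big)^{\Sn}
=R\pr_{2*}\big(\cK\otimes\pr_1^*\cG_\Sigma(L)\big),
\]
where $\pr_1,\pr_2$ are the projections of $W$. Since $T$ is flat over $B$, the complex $\cK$ still resolves $\cO_Z$ after base change. Since $\pr_1$ is flat, the last term is $Rr_*Lq^*\cG_\Sigma(L)$.

It remains to identify the map. On $Z$ there is a homomorphism $\nu^*:\cB_S\to\cB_\Sigma$. The unit \eqref{eq:inversion} sends a section $s$ to the map which takes $\beta\in\cB_\Sigma$ to the average of $\beta\otimes s$. The isomorphism $\mathcal H^0(\cK)\cong\cO_Z$ is induced by $\phi\otimes\beta\mapsto\phi(\nu^*\beta)$. So the composite sends an invariant section $\sum\beta\otimes s$ to $\sum\nu^*\beta\otimes s$. Over $\Hilb^\circ_{n,C}$ this is the stated identification.
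\end{proof}

\subsection{Parabolic modules via the graph}

\begin{proposition}\label{pr:chart}
Over $\mathfrak U_N$, the assignment $(E,D)\mapsto(M,F)=(\cI_E\otimes\nu^*N,\ \cI_D\otimes N)$ defines an isomorphism
\[
Z\cong\sP_B\times_{\sJb_C}\Hilb_{n,C}.
\]
In particular, $\sP_B$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
On $Z$, the map $\cI_D\to\nu_*\cO_E$ vanishes over $\Hilb^\circ_{n,C}$. Its target is finite and flat over $Z$, so by Proposition \ref{pr:Z} it vanishes everywhere. The resulting map $\cI_D\to\nu_*\cI_E$ is injective on fibres, and its cokernel is flat of length $k$. The same density argument shows that $\cc$ annihilates this cokernel. We thus have a chain \eqref{eq:chain}, and a morphism
\[
Z\longrightarrow\sPar\times_{\sJb_C}\Hilb_{n,C}
\]
of schemes proper over $\Hilb_{n,C}$.

This morphism is a monomorphism. Indeed, given a $T$-point of the target, the inclusion $\cI_D\subset\cO_{C_T}$ determines the embedding $M\otimes\nu^*N^{-1}\to\cO_{\Sigma_T}$ away from the Cartier divisor $\Exc(\nu)_T$, and hence everywhere. So it is a closed immersion. Its image is the reduced closure of the preimage of $\Hilb^\circ_{n,C}$. Over $\mathfrak U_N$ the map $a_N$ is smooth, so the pullback of $\sP_B$ is the reduced closure of $a_N^{-1}(\sJ_C)$. The two closures agree, because $\Hilb^\circ_{n,C}$ is dense in $a_N^{-1}(\sJ_C)$.
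\end{proof}

\begin{remark}\label{re:intrinsic}
Condition \eqref{eq:Z} and the complex $\cK$ commute with passing to a fibre, and $\cK$ consists of $B$-flat sheaves. So for a single partial normalisation, the pullback of $\PMod_\nu$ along a smooth Abel map is the scheme \eqref{eq:Z}, and the pullback of the structure sheaf of $\dPMod_\nu$ is computed in a chart by $\cK$. Neither description involves a deformation.
\end{remark}

\section{Autoduality under partial normalisation}\label{se:main}

\subsection{The formula for Poincar\'e sheaves}
Let $\check\nu:\sJb_\Sigma\to\sJb_C$ be given by $\nu_*$.

\begin{theorem}\label{th:stack}
Let $\dot\nu$ and $\rho$ be the projections of $\sP_B$. On $\sJb_\Sigma\times_B\sJb_C$ there is an isomorphism
\begin{equation}\label{eq:mainN}
(\check\nu\times\id)^*\cN_C\cong R(\id\times\rho)_*(\id\times\dot\nu)^*\cN_\Sigma .
\end{equation}
Consequently, for any single partial normalisation $\nu:\Sigma\to C$ of planar curves, with $\dot\nu$ and $\rho$ the projections of $\mathbb R\sP_\nu$,
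\begin{equation}\label{eq:maindual}
(\check\nu\times\id)^*\cP_C^\vee\cong R(\id\times\rho)_*\big((\det\cQ)^{-1}\otimes L(\id\times\dot\nu)^*\cP^\vee_\Sigma\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{le:N}, both pullbacks in \eqref{eq:mainN} agree with the derived ones. Over $\sJ_C$ the map $\rho$ is an isomorphism, and the projection formula gives an isomorphism between the two sides,
\[
\theta:\lambda(\nu_*L\otimes F)^{-1}\cong\lambda(L\otimes\nu^*F)^{-1}.
\]
We claim that the right-hand side of \eqref{eq:mainN} is a sheaf and that $\theta$ extends to an isomorphism. The left-hand side has no sections supported off $\sJb_\Sigma\times\sJ_C$, so such an extension is unique. The claim can therefore be checked on a smooth cover.

Let $T\to\sJb_\Sigma$ be a smooth chart and $\mathfrak U\subset\sJb_C$ a quasi-compact open substack. As $\rho$ is proper, we can choose $N$ so ample that $a_N$ is smooth and surjective over $\mathfrak U$, and that $\dot\nu(\rho^{-1}\mathfrak U)\subset\mathfrak U_{\nu^*N}$. Pull back to $T\times a_N^{-1}(\mathfrak U)$. By Lemma \ref{le:N} for $C$ and for $\Sigma$, and by Proposition \ref{pr:chart}, the two sides become
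\[
\cG_C(\nu_*L')\otimes\lambda(L')^{-1}\quad\text{and}\quad
R(\id\times r)_*L(\id\times q)^*\cG_\Sigma(L')\otimes\lambda(L')^{-1},
\]
where $L'=L\otimes\nu^*N$. They are isomorphic by Proposition \ref{pr:G}. Over $\Hilb^\circ_{n,C}$ this isomorphism is $\theta$, because there $\nu_*$ carries the sequence \eqref{eq:ses} for $E$ to the sequence \eqref{eq:ses} for $D$. This proves the claim, and hence \eqref{eq:mainN}.

Now use \eqref{eq:defP}, together with $\lambda(\nu_*L)=\lambda(L)$ and $\lambda(M)=\lambda(F)\otimes\det\cQ$. This gives \eqref{eq:maindual} over $B$. Finally take the derived restriction to $b$. The left-hand side is flat over $B$, and on the right-hand side we apply derived base change.
\end{proof}

From now on $\nu:\Sigma\to C$ is a single partial normalisation of integral planar curves, and $g$ is the genus of $C$.

\begin{theorem}\label{th:integral}
With $\dot\nu$ and $\rho$ the projections of $\dPMod_\nu$, there are isomorphisms on $\Jb^{\,-k}_\Sigma\times\Jb_C$
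\begin{align}
(\check\nu\times\id)^*\cP_C&\cong R(\id\times\rho)_*\big(\det\cV\otimes L(\tau\times\dot\nu)^*\cP_\Sigma\big),\label{eq:P}\\
(\check\nu\times\id)^*\cP^\vee_C&\cong R(\id\times\rho)_*\big((\det\cQ)^{-1}\otimes L(\tau\times\dot\nu)^*\cP^\vee_\Sigma\big).\label{eq:Pdual}
\end{align}
\end{theorem}

\begin{proof}
Replacing $L$ by $L(y_0)$ multiplies $\lambda(L\otimes M)\otimes\lambda(L)^{-1}$ by the fibre of $M$ at $y_0$, which has been trivialised. So the sheaf \eqref{eq:defP} on $\Jb^{\,-k}_\Sigma\times\Jb_\Sigma$ is $(\tau\times\id)^*\cP_\Sigma^\vee$, and \eqref{eq:maindual} gives \eqref{eq:Pdual}.

Pull \eqref{eq:Pdual} back under $F\mapsto F^\vee$ on the second factor. By Lemma \ref{le:par}, this involution lifts to the involution $\iota$ of $\dPMod_\nu$, which covers $M\mapsto M^\vee$ and pulls $(\det\cQ)^{-1}$ back to $\det\cV$. By Theorem \ref{th:arinkin} for $C$ and for $\Sigma$, the result is \eqref{eq:P}.
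\end{proof}

\subsection{The formula for Fourier--Mukai transforms}

\begin{theorem}\label{th:FM}
For $\cF^\bullet\in D^b(\Jb^{\,-k}_\Sigma)$ there are natural isomorphisms
\begin{align*}
\Phi^{\cP_C}(\check\nu_*\cF^\bullet)&\cong R\rho_*\big(\det\cV\otimes L\dot\nu^*\Phi^{\cP_\Sigma}(\tau_*\cF^\bullet)\big),\\
\Phi^{\cP^\vee_C}(\check\nu_*\cF^\bullet)&\cong R\rho_*\big((\det\cQ)^{-1}\otimes L\dot\nu^*\Phi^{\cP^\vee_\Sigma}(\tau_*\cF^\bullet)\big).
\end{align*}
In particular, $\Theta$ takes bounded complexes to bounded complexes.
\end{theorem}

\begin{proof}
This follows formally from Theorem \ref{th:integral}, as in \cite[\S5.2]{FHHO}. Since $\cP_C$ is flat over the first factor, $\Phi^{\cP_C}\circ\check\nu_*$ is the integral functor with kernel $(\check\nu\times\id)^*\cP_C$. By \eqref{eq:P} and the projection formula, it sends $\cF^\bullet$ to
\[
R\rho_*\Big(\det\cV\otimes R\pr_{2*}\,L(\id\times\dot\nu)^*\big(\pr_1^*\cF^\bullet\otimes(\tau\times\id)^*\cP_\Sigma\big)\Big).
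\]
Base change along $\dot\nu$ for the flat projection $\Jb^{\,-k}_\Sigma\times\Jb_\Sigma\to\Jb_\Sigma$ gives the first formula. The second follows in the same way from \eqref{eq:Pdual}. The last assertion holds because $\Phi^{\cP_\Sigma}\circ\tau_*$ is an equivalence.
\end{proof}

This completes the proof of Theorem A.

\subsection{When the derived structure is trivial}\label{se:classical}

\begin{lemma}\label{le:criterion}
One has $\dPMod_\nu=\PMod_\nu$ if and only if $\dim\PMod_\nu=g$. In that case $\PMod_\nu$ is Cohen--Macaulay of pure dimension $g$. If $\dim(\PMod_\nu\setminus\Jac_C)<g$, it is moreover the reduced closure of $\Jac_C$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:chart}, $\PMod_B$ is Cohen--Macaulay of pure dimension $\dim B+g$. So the Koszul complex of Definition \ref{de:PMod} has no higher homology exactly when the fibre has codimension $\dim B$, and then the fibre is Cohen--Macaulay of pure dimension $g$. Under the last hypothesis the smooth open subscheme $\Jac_C$ is dense, so the fibre is reduced.
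\end{proof}

We use the Abel map $D\mapsto\cI_D(nx_0)$ with $n\ge2g$, which is a $\PP^{n-g}$-bundle $\Hilb_{n,C}\to\Jb_C$ \cite{AK}. Let $Z_\nu$ be the scheme \eqref{eq:Z} for the single map $\nu$. By Proposition \ref{pr:chart}, $Z_\nu\to\PMod_\nu$ is the pullback of this bundle.

\begin{proof}[Proof of Theorem B]
Fix $I\subset\RSing(\nu)$. By (F1) and (F2), the subschemes $D$ whose support meets $\RSing(\nu)$ exactly in $I$ form a set of dimension at most $n-|I|$. If $(E,D)\in Z_\nu$, then $\cI_D\subset\nu_*\cI_E$ and $\nu_*[E]=[D]$. So $E$ is determined by $D$ except for its part over $I$. By (F2), the fibre of $Z_\nu$ over $D$ has dimension at most $\sum_{p\in I}d_p$. The corresponding stratum of $Z_\nu$ therefore has dimension at most
\begin{equation}\label{eq:bound}
n+\sum_{p\in I}(d_p-1).
\end{equation}
This gives the bound on $\dim\PMod_\nu$, and (1) follows from Lemma \ref{le:criterion}.

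(2) If all $d_p=0$, the same estimate shows that $\rho$ is finite. Then $\rho^{-1}(\Jb_C\setminus\Jac_C)$ has dimension less than $g$, and Lemma \ref{le:criterion} applies.

Suppose instead that each $p\in\RSing(\nu)$ is a double point, and let $k_p$ be the length of $\nu_*\cO_\Sigma/\cO_C$ at $p$. Choose $x$ such that $\widehat\cO_{C,p}$ is free of rank two over $\CC[[x]]$. For a point $(M,F)$ of $\PMod_\nu$, the completion of $F$ at $p$ is a submodule of colength $k_p$ of the completion of $\nu_*M$, which is isomorphic to $\CC[[x]]^2$. The $\CC[[x]]$-submodules of this colength form a Schubert variety in the affine Grassmannian of $\mathsf{GL}_2$, irreducible of dimension $k_p$. So every fibre of $\dot\nu$ maps injectively to an irreducible variety of dimension $k$. If $M$ is invertible, the fibre meets $\Jac_C$ in dimension $k$, and so the rest of the fibre has dimension less than $k$. The non-invertible $M$ form a set of dimension less than $g-k$. Hence $\dim(\PMod_\nu\setminus\Jac_C)<g$, and Lemma \ref{le:criterion} applies again.

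(3) We have seen that $\rho$ is finite. As $\Sigma$ is smooth along $\Exc(\nu)$, we can trivialise $M|_{\Exc(\nu)}$ locally on $\Jb_\Sigma$. This identifies $\Jac_C$ locally with the product of $\Jac_\Sigma$ and the orbit of $\cO_C/\cc$ under $(\cO_\Sigma/\cc)^\times$ in the Grassmannian of $k$-planes in $\cO_\Sigma/\cc$. By (2), $\dot\nu$ is locally trivial, with fibre the closure of this orbit.

Take the derived restrictions of \eqref{eq:P} and \eqref{eq:Pdual} to the point $L=\cO_\Sigma(-ky_0)$. They show that $\rho_*\det\cV$ and $\rho_*(\det\cQ)^{-1}$ are the restrictions of $\cP_C$ and $\cP_C^\vee$ to $\{\nu_*L\}\times\Jb_C$. These two restrictions are dual to each other \cite[Lemma 2.1]{Ari}. The dualising sheaf of $\Jb_C$ is trivial \cite{MRV0}, so duality for $\rho$ gives
\[
\rho_*\big(\omega_{\PMod}\otimes(\det\cV)^{-1}\big)\cong\rho_*(\det\cQ)^{-1}.
\]
Both sheaves are torsion-free, and $\rho$ is finite and birational. The isomorphism is therefore linear over $\rho_*\cO_{\PMod}$, and $\omega_{\PMod}\cong\det\cV\otimes(\det\cQ)^{-1}$.
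\end{proof}

\subsection{When the derived structure is needed}\label{se:sharp}

\begin{proof}[Proof of Theorem C]
\emph{Construction of $C$.} For $q\in A$, let $\widetilde\cO_q$ be the normalisation of $\cO_{\Sigma,q}$. Choose a non-zero element $f_q\in\mm_q$ in the conductor of $\widetilde\cO_q$. The ideals $(uf_q)\subset\cO_{\Sigma,q}$, for $u\in\widetilde\cO_q^\times/\cO_{\Sigma,q}^\times$, are distinct and have the same colength. Taking all $q$ together, we obtain a $d$-dimensional family of subschemes $E_0\subset\Sigma$ supported on $A$, of some length $m\ge2$.

Let $O$ be the completed semilocal ring of $\Sigma$ along $A$, with radical $\mm$. The ideal of each $E_0$ contains $\mm^m$. Choose a non-zero-divisor $x\in\mm^m$. The finite \'etale $\CC((x))$-algebra $O[x^{-1}]$ has a primitive element $y$. After multiplying by a power of $x$ we may assume $y\in\mm^m$. The local subring $\CC[[x]][y]\subset O$ has finite codimension. Pinching $\Sigma$ along this subring \cite{Fer} gives a partial normalisation $\nu:\Sigma\to C$ with $\RSing(\nu)=\{p\}$, $\nu^{-1}(p)=A$ and $\widehat\cO_{C,p}=\CC[[x]][y]$.

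\emph{The dimension.} The restriction of $\nu$ to each $E_0$ factors through the reduced point $p$. Since $X_{E_0}\subset E_0^m$, the restriction of $\nu^m$ to $X_{E_0}$ factors through the reduced point $(p,\dots,p)$. In a plane chart $S$, this point lies in $X_{D_0}$ for \emph{every} subscheme $D_0\subset S$ of length $m$ supported at $p$. By Step 3 in the proof of Proposition \ref{pr:Z}, all these $D_0$ lie in $C$. By (F2), the pairs $(E_0,D_0)$ form a family of dimension $d+m-1$.

Take $n\ge\max(m,2g)$, and add the same $n-m$ distinct smooth points of $C$ to $E_0$ and $D_0$. For a disjoint union, $X_{D_0\sqcup D_1}$ is the union of the $\Sn$-translates of $X_{D_0}\times X_{D_1}$, as follows from the definition of $X_C$ as a closure. So the new pairs lie in $Z_\nu$, and they form a family of dimension $n+d-1$. Over $\Jac_C$ the map $r$ is an isomorphism, so the members of this family that lie over $\Jac_C$ form a set of dimension less than $n$. Hence $\dim(\PMod_\nu\setminus\Jac_C)\ge g+d-1$. The opposite inequality follows from \eqref{eq:bound}.

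\emph{Other kernels.} Let $\pi=(\dot\nu,\rho):\Par_\nu\to\Jb_\Sigma\times\Jb_C$. The fibre of $\pi$ over $(M,F)$ is projective. Using the trivialisations at $x_0$, it maps injectively to the affine space $\mathrm{Hom}(F,\nu_*M)$. So $\pi$ is finite.

Up to the translation $\tau$, the right-hand side of \eqref{eq:anykernel} is obtained by applying $\Phi^{\cP_\Sigma}$ to $\pi_*\cE$ in the first variable. By Theorem \ref{th:arinkin} this operation is an equivalence. Comparison with \eqref{eq:P} gives
\[
\pi_*\cE\cong\pi_*(\det\cV\otimes\cO_{\dPMod_\nu}).
\]
The support of the right-hand side is $\pi(\PMod_\nu)$, whose part over $\Jb_C\setminus\Jac_C$ has dimension $g+d-1\ge g$. The corresponding part of the closure of $\Jac_C$ has dimension less than $g$. So $\cE$ is not supported on that closure. If $d\ge2$, then $\cO_{\dPMod_\nu}$ has non-zero higher homology by Lemma \ref{le:criterion}. As $\pi$ is finite, $\cE$ has non-zero cohomology in a negative degree, and it is not a sheaf.
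\end{proof}

\begin{example}\label{ex:89}
Let $\Sigma\to C$ be the map of rational curves with one singular point each, given there by $\CC[[t^8,t^9]]\subset\CC[[t^2,t^5]]$. The genera are $2$ and $28$. The ideals $(t^4+at^5+bt^7)$ of $\CC[[t^2,t^5]]$ have colength $4$ and contain $t^8$ and $t^9$. The proof above applies with $d=2$ and $m=4$. Thus $\PMod_\nu$ has dimension $29$ while $\Jb_C$ has dimension $28$, and no coherent sheaf on $\Par_\nu$ satisfies \eqref{eq:anykernel}.
\end{example}

\end{document}
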